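# A two-point proof of square-root convexity for the complex Monge–Ampère equation in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve $\det(u_{j\bar k})=1$, with zero boundary values, in a smooth strictly convex bounded domain of $\mathbb C^2$. Zhang–Zhou and Chen–Hu–Sheng proved that $-\sqrt{-u}$ has positive definite real Hessian. We give a short elementary proof, based on completing a square and on the second derivative test. It never differentiates the equation, and it uses no constant rank theorem, no matrix convexity theorem and no deformation of the domain.

## 1. Introduction

Subscripts $j,\bar k$ denote the derivatives $\partial/\partial z_j$, $\partial/\partial\bar z_k$. The symbols $D$ and $D^2$ denote the real gradient and Hessian on $\mathbb C^2=\mathbb R^4$. A *solution* in an open subset of $\mathbb C^2$ is a real $C^2$ function $u$ with

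$$
(u_{j\bar k})>0,\qquad \det(u_{j\bar k})=1. \tag{1}
$$

As usual, a $C^2$ convex domain is called *strictly convex* if the second fundamental form of its boundary is positive definite.

**Theorem 1.** *Let $\Omega\subset\mathbb C^2$ be a bounded strictly convex domain with $C^2$ boundary. Let $u\in C^2(\overline\Omega)$ be a solution in $\Omega$ with $u=0$ on $\partial\Omega$. Then $v=-\sqrt{-u}$ satisfies $D^2v>0$ in $\Omega$.*

This contains Theorem 1.1 of [CHS], where the boundary is smooth and $u\in C^4(\Omega)\cap C^2(\overline\Omega)$. The positivity in (1) is not an extra hypothesis. A $2\times2$ Hermitian matrix of determinant $1$ is definite, and the negative sign would force $u>0$ in $\Omega$.

### Previous proofs

The theorem is due to Zhang and Zhou [ZZ]. They prove a constant rank theorem by direct computation, treating ranks $2$ and $3$ separately, and then deform $\Omega$ to a ball. Chen, Hu and Sheng [CHS] gave a second proof. It combines a long computation for the least eigenvalue of an auxiliary matrix, a perturbation that separates eigenvalues, and the same deformation.

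The shortest earlier route that I know comes from work on neighbouring equations. It has three stages.

1. Prove an inverse-convexity theorem for matrices, using Gårding's theory of hyperbolic polynomials and a lemma of Alvarez–Lasry–Lions [ALL].
2. Apply the constant rank theorem of Bian and Guan [BG].
3. Conclude by deforming the domain or by a convex envelope argument.

Li–Ma–Salani [LMS] and Li–Ma–Qiu–Salani [LMQS] do this for the real equation $\sigma_2(D^2u)=1$. Chen–Li–Ma [CLM] prove the complex inverse-convexity theorem and treat the complex $\sigma_2$ eigenvalue problem. Li–Xu [LX] treat $\sigma_2(u_{j\bar k})=e^{2u}$.

### What is new

Section 2 proves Theorem 1 without any of these three stages. The new point is to test (1) on *triangular* frames $(a,b),(0,c)$ adapted to the gradient. In such frames the lower-order term of the equation for $v$ becomes linear in the frame, so frames at two different points can simply be averaged. Beyond calculus and linear algebra, the proof uses only Hopf's boundary lemma for the Laplacian.

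Section 3 is not needed for Theorem 1. It uses the same frames to remove every assumption on the boundary, which to my knowledge is also new. In particular, the conclusion holds under any weaker reading of "strictly convex domain".

**Theorem 2.** *Let $\Omega\subset\mathbb C^2$ be any bounded convex domain. Let $u\in C^4(\Omega)\cap C(\overline\Omega)$ be a solution with $u=0$ on $\partial\Omega$. Then $D^2(-\sqrt{-u})>0$ in $\Omega$.*

### Borrowed ideas

The two-point function is Korevaar's [Ko]. Moving the two points at different speeds follows Kennington's treatment of the torsion problem [Ke]. Writing (1) as a minimum of linear equations goes back to Gaveau [Ga]. The boundary computation in Step 4 is classical [Ko, CF]. The use of pluriharmonic quadratic perturbations to obtain strict convexity is taken from Hu [Hu] and [CHS]. Everything we need from these sources is proved below.

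## 2. Proof of Theorem 1

For a real function $g$ and $\xi\in\mathbb C^2$, let $D^2g[\xi]$ be the second derivative of $g$ in the direction $\xi$. The Levi form of $g$ is

$$
Lg[\xi]=\sum_{j,k} g_{j\bar k}\,\xi_j\bar\xi_k=\tfrac14\big(D^2g[\xi]+D^2g[i\xi]\big).
$$

For $\tau=(a,b,c)\in\mathbb R\times\mathbb C\times\mathbb R$, put

$$
\Delta_\tau g=Lg[(a,b)]+Lg[(0,c)].
$$

### Step 1. Completing the square

Let $u$ be a solution. Then

$$
\Delta_\tau u=a^2u_{1\bar1}+2a\operatorname{Re}(\bar b\,u_{1\bar2})+(|b|^2+c^2)\,u_{2\bar2}.
$$

Since $u_{1\bar1}u_{2\bar2}=1+|u_{1\bar2}|^2$, this gives

$$
u_{2\bar2}\,(\Delta_\tau u-2ac)=|a\,u_{1\bar2}+b\,u_{2\bar2}|^2+(a-c\,u_{2\bar2})^2. \tag{2}
$$

Suppose also that $u<0$, and let $v=-\sqrt{-u}$. By (2) we have $\Delta_\tau u\ge 2ac$ for every $\tau$, with equality for

$$
\tau^*=|v|\,\Big(1,\ -\frac{u_{1\bar2}}{u_{2\bar2}},\ \frac1{u_{2\bar2}}\Big).
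$$

From $u=-v^2$ we get

$$
Lu[\xi]=2|v|\,Lv[\xi]-2\,|v_1\xi_1+v_2\xi_2|^2. \tag{3}
$$

At a point where $v_2=0$, it follows that $\Delta_\tau u=2|v|\,\Delta_\tau v-2a^2|v_1|^2$. Define the linear function $\ell(\tau)=c+|v_1|^2a$. At such a point,

$$
\Delta_\tau v\ \ge\ \frac{a}{|v|}\,\ell(\tau)\quad\text{for all }\tau,
\qquad\qquad
\Delta_{\tau^*}v=\ell(\tau^*)>0. \tag{4}
$$

### Step 2. The two-point lemma

**Lemma.** *Let $u<0$ be a solution in a convex open set $U$, and let $v=-\sqrt{-u}$. Then*

$$
\Phi(x,y)=2v\Big(\frac{x+y}2\Big)-v(x)-v(y)
$$

*has no positive local maximum in $U\times U$.*

*Proof.* Let $(x,y)$ be a local maximum, and put $m=(x+y)/2$. The first derivative test gives $Dv(x)=Dv(m)=Dv(y)$. Unitary changes of coordinates preserve (1), so we may assume that $v_2=0$ at all three points. Then (4) holds at all three points, with the same $\ell$.

The second derivative test gives

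$$
2\,D^2v(m)\Big[\frac{\xi+\eta}2\Big]\le D^2v(x)[\xi]+D^2v(y)[\eta]\qquad(\xi,\eta\in\mathbb C^2).
$$

Adding the same inequality for $(i\xi,i\eta)$ shows that it also holds with $L$ in place of $D^2$.

Let $\tau'=\tau^*(x)$, $\tau''=\tau^*(y)$ and $\tau=(a,b,c)=(\tau'+\tau'')/2$. Apply the inequality for $L$ to each of the two vectors of these frames, and add. With (4), this gives

$$
\frac{2a}{|v(m)|}\,\ell(\tau)\ \le\ 2\Delta_\tau v(m)\ \le\ \Delta_{\tau'}v(x)+\Delta_{\tau''}v(y)\ =\ \ell(\tau')+\ell(\tau'')\ =\ 2\ell(\tau).
$$

Since $\ell(\tau)>0$, we obtain $a\le|v(m)|$. But $2a=|v(x)|+|v(y)|$, so $\Phi(x,y)=2a-2|v(m)|\le0$. ∎

### Step 3. Convexity

In this step $\Omega$ is any bounded convex domain, and $u\in C^2(\Omega)\cap C(\overline\Omega)$ is a solution vanishing on $\partial\Omega$. Since $\Delta u>0$, the function $u$ has no interior maximum. Thus $u<0$ in $\Omega$.

Fix $x\in\partial\Omega$. The function $\tilde u(y)=4u\big(\frac{x+y}2\big)$ is a solution in $\Omega$, and it is continuous and nonpositive on $\overline\Omega$. For $\theta>1$, the function $\theta\tilde u-u$ has no interior maximum. Indeed, at such a point we would have $0<\theta(\tilde u_{j\bar k})\le(u_{j\bar k})$, and taking determinants would give $\theta^2\le1$. Hence $\theta\tilde u-u\le0$ on $\overline\Omega$.

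Letting $\theta\to1$ gives $\tilde u\le u$, that is, $2v\big(\frac{x+y}2\big)\le v(y)$. As $v(x)=0$, this says $\Phi(x,y)\le0$.

By symmetry, $\Phi\le0$ on the whole boundary of $\Omega\times\Omega$. By the Lemma, $\Phi\le0$ everywhere. Since $v$ is continuous, it is convex, and so $D^2v\ge0$ in $\Omega$.

### Step 4. Strict convexity

Now assume the hypotheses of Theorem 1. The chain rule gives

$$
2|v|\,D^2v[\xi]=D^2u[\xi]+\frac{(Du\cdot\xi)^2}{2|u|}. \tag{5}
$$

*Near the boundary.* We claim that $D^2v>0$ near $\partial\Omega$. Otherwise there are points $x_k\to x\in\partial\Omega$ and unit vectors $\xi_k\to\xi$ with $D^2v(x_k)[\xi_k]\le0$. Since $u(x_k)\to0$ and $D^2u$ is bounded, (5) yields

$$
Du(x)\cdot\xi=0,\qquad D^2u(x)[\xi]\le0.
$$

The function $u$ is subharmonic, negative in $\Omega$ and zero on $\partial\Omega$. By Hopf's lemma [GT, Lemma 3.4], its outer normal derivative $\partial_\nu u(x)$ is positive. So $\xi$ is tangent to $\partial\Omega$. Differentiating $u|_{\partial\Omega}=0$ twice gives $D^2u(x)[\xi]=\partial_\nu u(x)\,\mathrm{II}(\xi,\xi)>0$, where $\mathrm{II}$ is the second fundamental form. This contradiction proves the claim.

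*In the interior.* Suppose that $D^2v(x_0)[\xi]=0$ for some $x_0\in\Omega$ and some unit vector $\xi$. Translate so that $x_0=0$. Let $K=s\overline\Omega\subset\Omega$, with $s<1$ so close to $1$ that $D^2v>0$ on $\partial K$. Put

$$
u^\varepsilon(z)=u(z)-\varepsilon\operatorname{Re}\big[(z_1\bar\xi_1+z_2\bar\xi_2)^2\big],\qquad v^\varepsilon=-\sqrt{-u^\varepsilon}.
$$

The added term is pluriharmonic. So for small $\varepsilon$, the function $u^\varepsilon$ is a negative solution near $K$, and $v^\varepsilon\to v$ in $C^2(K)$ as $\varepsilon\to0$. Consider the matrices

$$
H^\varepsilon(x,m)=\int_0^1D^2v^\varepsilon\big(x+t(m-x)\big)\,dt,\qquad (x,m)\in\partial K\times K.
$$

They are positive definite for $\varepsilon=0$, because $D^2v\ge0$ in $K$ and $D^2v>0$ on $\partial K$. By compactness, we can fix a small $\varepsilon>0$ for which they are all still positive definite.

By (5), $D^2v^\varepsilon(0)[\xi]=-\varepsilon/|v(0)|<0$. Thus $v^\varepsilon$ is not convex on $K$, and its two-point function $\Phi^\varepsilon$ attains a positive maximum over $K\times K$ at some $(x,y)$ with $x\ne y$. By the Lemma and symmetry, we may assume $x\in\partial K$.

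Let $m=(x+y)/2$. The derivative of $\Phi^\varepsilon(\cdot,y)$ at $x$ in the direction $m-x$ is

$$
\big(Dv^\varepsilon(m)-Dv^\varepsilon(x)\big)\cdot(m-x)=H^\varepsilon(x,m)[m-x]>0.
$$

So moving $x$ towards $m$, which keeps it in $K$, increases $\Phi^\varepsilon$. This contradicts maximality, and Theorem 1 is proved. ∎

**Remark.** The dimension enters through Step 1. For a triangular frame in $\mathbb C^n$ with positive diagonal entries $a,c_2,\dots,c_n$, the lower bound $2ac$ becomes $n(ac_2\cdots c_n)^{2/n}$. For $n\ge3$ this is no longer $a$ times a linear function of the frame.

## 3. Complement: arbitrary convex domains

We now prove Theorem 2. By Step 3, the least eigenvalue $\lambda$ of $D^2v$ is nonnegative. We replace Step 4 by a strong maximum principle for $\lambda$, in the viscosity style of [BIS, OY]. The required inequality is an infinitesimal form of the Lemma. Let

$$
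Pg=\operatorname{tr}\big((u_{j\bar k})^{-1}(g_{j\bar k})\big).
$$

This operator is uniformly elliptic on compact subsets of $\Omega$. Substituting $\tau^*$ in the definition of $\Delta_\tau$ shows that $\Delta_{\tau^*}=(v^2/u_{2\bar2})\,P$.

**Claim.** *For each compact $A\subset\Omega$ there is a constant $C$ with the following property. If $x\in A$, and $\varphi\in C^2$ satisfies $\varphi\le\lambda$ near $x$ and $\varphi(x)=\lambda(x)$, then*

$$
P\varphi(x)\le C\delta,\qquad\text{where }\ \delta=\varphi(x)+|D\varphi(x)|.
$$

*Proof.* The constants in $O(\delta)$ below depend only on $u$ and $A$. Choose unitary coordinates with $v_2(x)=0$. Take a unit vector $\xi$ with $D^2v(x)\xi=\varphi(x)\xi$, and put $x_t=x+t\xi$. The function $D^2v[\xi]-\varphi$ has a local minimum at $x$, so its gradient vanishes there. Hence, at $t=0$,

$$
\frac{d^2}{dt^2}v(x_t)=\varphi(x),\qquad \frac{d}{dt}Dv(x_t)=\varphi(x)\xi,\qquad \frac{d^2}{dt^2}Dv(x_t)=D\varphi(x). \tag{6}
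$$

In particular, $\delta$ is bounded in terms of $u$ and $A$.

Let $\tau_t=(a_t,b_t,c_t)$ be the first-order Taylor polynomial of $\tau^*(x_t)$ at $t=0$. At $(x_t,\tau_t)$, both squares in (2) are $O(t^4)$. So (2) and (3) give

$$
\Delta_{\tau_t}v(x_t)=\frac{a_tc_t+|a_tv_1(x_t)+b_tv_2(x_t)|^2+|c_tv_2(x_t)|^2}{|v(x_t)|}+O(t^4).
$$

In the fraction, replace $|v(x_t)|$ by its Taylor polynomial $a_t$, and $Dv(x_t)$ by $Dv(x)$. By (6), this changes the second derivative at $t=0$ by $O(\delta)$. The fraction becomes $c_t+|v_1(x)|^2a_t$, which is affine in $t$. Therefore

$$
\frac{d^2}{dt^2}\Big|_{t=0}\Delta_{\tau_t}v(x_t)=O(\delta). \tag{7}
$$

Let $e+te'$ be either of the vectors $(a_t,b_t)$ and $(0,c_t)$. With $\zeta\in\mathbb C$, compute $\partial_t^2\partial_\zeta\partial_{\bar\zeta}$ of $v(x+t\xi+\zeta e+t\zeta e')$ at $t=\zeta=0$ in the two possible orders. This gives the first line of

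$$
\begin{aligned}
\frac{d^2}{dt^2}\Big|_{t=0}Lv(x_t)[e+te']
&=\partial_\zeta\partial_{\bar\zeta}\Big|_{\zeta=0}D^2v(x+\zeta e)[\xi+\zeta e']\\
&\ge\partial_\zeta\partial_{\bar\zeta}\Big|_{\zeta=0}\Big(\varphi(x+\zeta e)\,|\xi+\zeta e'|^2\Big)
=L\varphi(x)[e]+O(\delta).
\end{aligned}
$$

The inequality holds because the difference of the two functions of $\zeta$ is nonnegative near $0$ and vanishes at $0$. Summing over the two vectors and using (7), we get $\Delta_{\tau^*(x)}\varphi(x)\le O(\delta)$. This proves the Claim. ∎

*Proof of Theorem 2.* We use Hopf's barrier. For small $\varepsilon>0$, the function $v-\varepsilon|z|^2$ has an interior minimum, so $\lambda>0$ somewhere. Suppose that $\lambda$ also vanishes somewhere. Since $\Omega$ is connected, there is a ball $B_r(p)\Subset\Omega$ on which $\lambda>0$, with $\lambda(x_0)=0$ for some $x_0\in\partial B_r(p)$. Put

$$
A=\{r/2\le|z-p|\le r\},\qquad \psi=e^{-N|z-p|^2}-e^{-Nr^2}.
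$$

Let $C$ be the constant of the Claim. Choose $N$ so large that $P\psi>C(\psi+|D\psi|)$ on $A$. Then choose $\kappa>0$ with $\kappa\psi\le\lambda$ on $\partial A$.

If $\lambda-\kappa\psi$ had a negative minimum $-\mu$ on $A$, it would be attained in the interior of $A$. At that point, $\varphi=\kappa\psi-\mu$ would contradict the Claim. So $\lambda\ge\kappa\psi$ on $A$, and $\lambda$ grows at least linearly from $x_0$ along the inward radius.

On the other hand, let $\xi$ be a unit null vector of $D^2v(x_0)$. The $C^2$ function $D^2v[\xi]$ is nonnegative and vanishes at $x_0$. Hence $\lambda(z)\le D^2v(z)[\xi]=O(|z-x_0|^2)$, a contradiction. ∎
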